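\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hd}{\dim_{\mathrm H}}
\newcommand{\ld}{\underline{\dim}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ez}{\epsilon}
\newcommand{\dz}{\delta}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

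\title[Nodal values on the Navier--Stokes attractor]
{A Projection Theorem for Nodal Values on the Navier--Stokes Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that point measurements preserve the dimension of a fluid attractor.
Let $\calA$ be the global attractor of the two-dimensional periodic
Navier--Stokes equations with an analytic force, let $Z\subset\calA$ be Borel,
and let $k\ge1$. Then, for almost every $k$-tuple of points $x_1,\dots,x_k$,
\[
 \Hd\{(\curl u(x_1),\dots,\curl u(x_k)):u\in Z\}=\min\{k,\Hd Z\},
\]
and this set has positive Lebesgue measure if $\Hd Z>k$. The corresponding
statements hold for all measures on $\calA$. If a measure has dimension less
than $k$, then $k$ such values determine almost every velocity field.

The main ingredient is a restricted projection theorem for
infinite-dimensional families of analytic functions, whose graphs may be
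tangent to arbitrarily high order. To apply it, we use analyticity in time to
sharpen the logarithmic bound for Dirichlet quotients on $\calA$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Typical linear maps preserve Hausdorff dimension as far as the target allows.
This is the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat75}.

\begin{thm}\label{classical}
Let $Z\subset\R^n$ be Borel and $1\le k\le n$. For almost every linear map
$\pi:\R^n\to\R^k$ we have $\Hd\pi(Z)=\min\{k,\Hd Z\}$, and
$\calL^k(\pi(Z))>0$ if $\Hd Z>k$.
\end{thm}

Statements of this kind are needed to justify computing the dimension of an
attractor from a few measured signals, as proposed in \cite{Tak,ER}. For this
purpose, Theorem \ref{classical} was extended to typical smooth observables and
to measures by Sauer--Yorke \cite{SY} and Hunt--Kaloshin \cite{HK}.
Ott--Hunt--Kaloshin \cite{OHK} treated infinite-dimensional phase spaces. In
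these results the observable is drawn from a large space of functions of the
\emph{entire} state. A probe in a fluid sees the state at one point, and only
its position can be chosen.

We consider the Navier--Stokes equations
\begin{equation}\label{nse}
 \partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla P=\varphi,\qquad
 \operatorname{div}u=0\qquad\text{on }\T^2=\R^2/\mathbb Z^2 .
\end{equation}
Here $\nu>0$ is arbitrary, $\varphi$ is real analytic and independent of time,
and $u,\varphi$ have mean zero. Let $\calA\subset L^2$ be the global attractor.
It is compact and has finite box dimension, see \cite{Tem}. Foias and Temam
\cite{FT84} began the study of what finitely many \emph{nodal values} $u(x_i)$
reveal about a solution, and Friz and Robinson \cite{FR} proved the following.

\begin{thm}\label{frizrob}
Let $D$ be an integer larger than the box dimension of $\calA$, and let
$k\ge16D+1$. For almost every $(x_1,\dots,x_k)$, the map
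$u\mapsto(u(x_1),\dots,u(x_k))$ is injective on $\calA$.
\end{thm}

We refer to \cite{KR,Rob} for extensions. An injective map can lower dimension,
so Theorem \ref{frizrob} leaves open whether the dimension of $\calA$, or of an
invariant measure, can be read off from nodal values, however many nodes are
used.

This is a \emph{restricted} projection problem in the sense of
F\"assler--Orponen \cite{FO}, since evaluation at a point is only a
two-parameter family of functionals. For projections of $\R^n$ onto a
non-degenerate curve of lines, the dimension statement in Theorem
\ref{classical} is known. It is due to K\"aenm\"aki--Orponen--Venieri
\cite{KOV} and Pramanik--Yang--Zahl \cite{PYZ} for $n=3$, and to Gan--Guo--Wang
\cite{GGW} and Zahl \cite{Zahl} for all $n$. Harris \cite{Har} obtained
positive length for $n=3$. The estimates in \cite{PYZ,Zahl} also cover
nonlinear families of functions, provided that the order of tangency between
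any two graphs is uniformly bounded. We know of no such bound for $\calA$ in
the literature.

Our main theorem answers the question with the smallest possible number of
scalar measurements. For $\bx=(x_1,\dots,x_k)\in(\T^2)^k$, write
\[
 \Omega_\bx(u):=(\curl u(x_1),\dots,\curl u(x_k))\in\R^k .
\]

\begin{thm}\label{main}
Let $k\ge1$ and let $Z\subset\calA$ be Borel. For almost every
$\bx\in(\T^2)^k$,
\[
 \Hd\Omega_\bx(Z)=\min\{k,\Hd Z\},
\]
and $\calL^k(\Omega_\bx(Z))>0$ if $\Hd Z>k$.
\end{thm}

For the version about measures, let
$\ld(\mu,u):=\liminf_{r\to0}\log\mu(B(u,r))/\log r$ be the lower local
dimension.

\begin{thm}\label{mainmeasure}
Let $k\ge1$ and let $\mu$ be a Borel probability measure on $\calA$. The
following hold for almost every $\bx\in(\T^2)^k$.
\begin{enumerate}
\item $\ld(\Omega_\bx\mu,\Omega_\bx u)=\min\{k,\ld(\mu,u)\}$ for $\mu$-a.e.\ $u$.
\item If $\ld(\mu,\cdot)>k$ $\mu$-a.e., then $\Omega_\bx\mu\ll\calL^k$.
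\item If $\ld(\mu,\cdot)<k$ $\mu$-a.e., then $\Omega_\bx$ is injective on a
Borel set of full $\mu$-measure.
\end{enumerate}
\end{thm}

\begin{remark}\label{velocity}
Velocity may be measured in place of vorticity. The dimension of the image then
lies between $\min\{k,\Hd Z\}$ and $\Hd Z$, and likewise in (1), while (3) is
unchanged. Part (3) is a nodal counterpart of the almost sure injectivity
theorem of Bara\'nski--Gutman--\'Spiewak \cite{BGS}. As in Theorem
\ref{classical}, the exceptional set of $\bx$ depends on $Z$ or $\mu$. We do not
estimate its dimension.
\end{remark}

\subsection{Admissible families and restricted projections}
The equations enter the proof through a single inequality. For
$h:\T^d\to\R^m$, let $\|h\|$ be the $L^2$ norm, and let $\|h\|_\sigma$ be the
supremum of the holomorphic extension of $h$ over
$\{z\in\mathbb C^d:|\operatorname{Im}z|<\sigma\}$.

\begin{definition}[Admissible family]\label{adm}
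Let $0\le a<1$. A compact set $F\subset L^2(\T^d,\R^m)$ of real analytic
functions is \emph{$a$-admissible} if there are $\sigma\in(0,1]$ and $C_0>0$
such that
\begin{equation}\label{admissible}
 \|f-g\|_\sigma\le\|f-g\|\exp\Big(C_0\log^a\Big(e+\frac1{\|f-g\|}\Big)\Big),
 \qquad f,g\in F,\ f\ne g.
\end{equation}
\end{definition}

\begin{ex}
Compact subsets of a finite-dimensional space of analytic functions are
$0$-admissible. When $a>0$, the definition allows two elements at distance
$\dz$ to differ by any trigonometric polynomial of degree $\log^a(1/\dz)$.
Their graphs can then be tangent to about that order.
\end{ex}

Write $\pi_\bx f:=(f(x_1),\dots,f(x_k))$. Theorems \ref{main} and
\ref{mainmeasure} follow from the next two results.

\begin{thm}\label{general}
Let $F\subset L^2(\T^d,\R^m)$ be $a$-admissible with $a<1/2$. Let $\mu$ be a
Borel probability measure on $F$ and let $k\ge1$. The following hold for almost
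every $\bx\in(\T^d)^k$.
\begin{enumerate}
\item $\min\{k,\ld(\mu,g)\}\le\ld(\pi_\bx\mu,\pi_\bx g)\le\ld(\mu,g)$ for
$\mu$-a.e.\ $g$.
\item If $m=1$ and $\ld(\mu,\cdot)>k$ $\mu$-a.e., then $\pi_\bx\mu\ll\calL^k$.
\item If $\ld(\mu,\cdot)<k$ $\mu$-a.e., then $\pi_\bx$ is injective on a Borel
set of full $\mu$-measure.
\end{enumerate}
\end{thm}

\begin{thm}\label{pde}
Both $\calA$ and $\{\curl u:u\in\calA\}$ are $\frac13$-admissible.
\end{thm}

For a small difference $h$ of elements of $\calA$, Kukavica \cite{Kuk} proved
that the Dirichlet quotient $\|\nabla h\|^2/\|h\|^2$ is $O(\log(1/\|h\|))$; see
also \cite{PR}. This leads to $a=1/2$, which Theorem \ref{general} just misses.
In the present setting we lower the bound to $O(\log^{2/3}(1/\|h\|))$.

\subsection{The $\dz$-discretized estimate}
After multiplying $F$ by a constant, we assume from now on that
\begin{equation}\label{normal}
 |h|,\ |\nabla h|,\ |\nabla^2h|\le1\quad\text{on }\T^d,\qquad h\in F-F.
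\end{equation}
We keep track of gradients as well as values. Put
\[
 J_xf:=(f(x),\nabla f(x)),\qquad
 R(v,w):=\{(z,z')\in\R^m\times\R^{md}:|z|\le v,\ |z'|\le w\},
\]
and, for a measure $\mu$ on $F$,
\begin{align*}
 M_x(g;v,w)&:=\mu\{f:J_xf\in J_xg+R(v,w)\},\\
 \Theta(v,w;\rho)&:=\min\{1,v/\rho\}\min\{1,w/\rho\}.
\end{align*}
The next proposition says that $M_x$ is rarely much larger than $\Theta$ at the
points where $\rho$-separated graphs meet.

\begin{prop}\label{key}
Let $F$ be $a$-admissible with $a<1/2$, and let $\ez\in(0,1)$ and $A\ge1$. The
following holds for all $\dz=e^{-L}$ with $L\ge L_0(F,\ez,A)$. Let
$\dz\le\rho\le1$ and $\dz\le v_0\le w_0^2\le1$, and let $\mu$ be a Borel
probability measure on $F$. Let $\Gamma$ be a measure on triples
$(x,f,g)\in\T^d\times F\times F$ whose $(x,f)$- and $(x,g)$-marginals are at
most $\calL^d\times\mu$. Assume that, $\Gamma$-almost everywhere,
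\begin{equation}\label{hyp}
\begin{gathered}
 \|g-f\|\ge\rho,\qquad J_x(g-f)\in R(v_0,w_0),\\
 M_x(g;v_0,w_0)\ge\dz^{-3\ez}\,\Theta(v_0,w_0;\rho).
\end{gathered}
\end{equation}
Then $\Gamma$ has total mass at most $L^{-A}$.
\end{prop}

\subsection{Outline of the proof of Proposition \ref{key}}
Take $d=m=1$. If the graphs of $f$ and $g$ meet at $s$, then over long ranges
of scales a single Taylor term dominates:
\[
 g(y)\approx f(y)+c\,(y-s)^j .
\]
The coefficient $c$ is the same throughout such a range. Knowing $f$ and $c$
can therefore constrain $s$ at only a few scales, and at the other scales $s$
is almost uniformly distributed. For a fixed $y$, moving $s$ then spreads out
the value $g(y)$, whatever the order $j$ is. If $j\ge2$, two such moves spread
out the pair $(g(y),g'(y))$. Composing moves and computing a Jacobian is the
device used by Christ \cite{Chr} for convolution with curves.

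On the other hand, the last condition in \eqref{hyp} forces the distribution of
$J_xg$ to be concentrated over a range of logarithmic length about $L$. There
are $O(L^a)$ possible orders, and a term of order $j$ passes through scales $j$
times as fast as $|y-s|$ does. So for some order, concentration occurs at about
$L^{1-2a}$ dyadic values of $|y-s|$. We show that it can occur at only
$O(\log^4L)$ of them on average.

\bigskip\noindent
{\bf Organization.}
Section 2 collects four elementary lemmas. Proposition \ref{key} is proved in
Section 3 and Theorem \ref{general} in Section 4. Section 5 treats the
Navier--Stokes equations and concludes.

\bigskip\noindent
{\bf Notation.}
We write $X\lesssim Y$ for $X\le CY$. The constant may depend on $F,k,\ez,A$
and on the data in \eqref{nse}, but not on $\mu$ or on the scales. In Sections
2--4, $F$ is $a$-admissible with $a<1/2$ and satisfies \eqref{normal}, and
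$L=\log(1/\dz)$ is large. We write $v\vee w=\max\{v,w\}$, $\calL^d$ for
Lebesgue measure, and $\pi\mu$ for the image of $\mu$ under $\pi$. Balls in $F$
are closed $L^2$ balls.

\section{Preliminaries}

By \eqref{admissible} and Cauchy's estimates, for every $\eta>0$,
\begin{equation}\label{holder}
 \|h\|_{C^2}\lesssim\|h\|_\sigma\lesssim_\eta\|h\|^{1-\eta},\qquad h\in F-F.
\end{equation}
In particular $\pi_\bx$ increases neither Hausdorff nor local dimensions.

\begin{lemma}\label{doubling}
Let $\mu$ be a probability measure on $\R^n$, let $R$ be a symmetric convex
body, and let $\lambda\ge1$. Then
\[
 \int\frac{\mu(z+\lambda R)}{\mu(z+R)}\,d\mu(z)\le(5\lambda)^n .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral equals
$\int\int_{z'+\lambda R}\mu(z+R)^{-1}d\mu(z)\,d\mu(z')$. Cover $z'+\lambda R$
by $(5\lambda)^n$ translates of $R/2$. If $z$ lies in one of them, then $z+R$
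contains it. So each translate contributes at most $1$ to the inner integral.
\end{proof}

\begin{lemma}\label{partition}
Let $\dz\le\rho\le1$. There is a random countable Borel partition of $F$ into
sets of diameter $\lesssim L^{2d}\rho$ such that any two elements at distance
less than $2\rho$ lie in the same set with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection to the Fourier modes $|\xi|\le L$. Its rank is
$n\lesssim L^d$. Since $|\hat h(\xi)|\le e^{-2\pi\sigma|\xi|}\|h\|_\sigma$,
\eqref{admissible} gives $\|\Pi h\|\ge\|h\|/2$ whenever $h\in F-F$ and
$\|h\|\ge\dz$. Pull back by $\Pi$ a randomly translated grid of cubes with side
$4n\rho$.
\end{proof}

The next lemma describes a difference near a point where it is small. Set
$r_0:=\sigma/4$ and $N:=C_1L^a$, where $C_1=C_1(F)$ is large.

\begin{lemma}\label{taylor}
Let $h\in F-F$ and $x\in\T^d$ satisfy $\|h\|\ge\dz$ and
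$|h(x)|\le e^{-N}\|h\|$. Expand $h(x+z)=\sum_{j\ge0}H_j(z)$ into homogeneous
polynomials, and put
\[
 a_j:=\max_{|z|=1}|H_j(z)|,\qquad U(r):=\max_{j\ge1}a_jr^j\quad(0<r\le r_0).
\]
Then:
\begin{enumerate}
\item $a_j\lesssim\sigma^{-j}$, and $|\nabla H_j|\lesssim ja_j$ on the unit
sphere;
\item $U(r_0)\ge e^{-N}\|h\|$;
\item $(0,r_0]$ is a union of intervals $I_j$, $1\le j\le2N$, possibly empty,
such that $U(r)=a_jr^j$ on $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|h\|_\sigma\le e^n\|h\|$ with $n\lesssim L^a$. For a unit vector
$\xi\in\R^d$, the function $\zeta\mapsto h(x+\zeta\xi)$ is holomorphic and
bounded by $\|h\|_\sigma$ in the strip $|\operatorname{Im}\zeta|<\sigma$. Hence
$a_j\le\sigma^{-j}\|h\|_\sigma$. The gradient bound follows from Euler's
identity and Bernstein's inequality on great circles. This proves (1).

Choose $\xi$ and $\zeta_0\in[0,\sqrt d]$ with $|h(x+\zeta_0\xi)|\ge\|h\|$. On
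the disc $|\zeta|\le r_0/2$ we have $|h(x+\zeta\xi)|\le|h(x)|+U(r_0)$. The
two-constants theorem in the strip gives $\kappa=\kappa(\sigma,d)\in(0,1)$ with
\[
 \|h\|\le\big(|h(x)|+U(r_0)\big)^\kappa\big(e^n\|h\|\big)^{1-\kappa}.
\]
So $|h(x)|+U(r_0)\ge e^{-n/\kappa}\|h\|$, and (2) follows once
$N\ge1+n/\kappa$.

Since $a_jr_0^j\le4^{-j}e^N\|h\|$, an index attaining $U(r_0)$ is at most $2N$.
The maximizing index cannot increase when $r$ decreases, which gives (3).
\end{proof}

For a function $p$ of $s\in[0,1)$ and of other variables, let $p_i$ be its
average in $s$ over the dyadic intervals of length $2^{-i}$. The last lemma is
a standard entropy increment argument.

\begin{lemma}\label{entropy}
Let $\mu$ be a probability measure on $F$ and let $\calC$ be a finite set.
Equip $[0,1)\times F\times\calC$ with the product of $\calL^1$, $\mu$ and
counting measure. Let $0\le p\le1$ be a function on this space with integral
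$\gamma>0$. Then, for every integer $\ell\ge1$,
\[
 \sum_{i\ge0}\int_{\{p_{i+\ell}\notin[p_i/2,\,2p_i]\}}(p_i+p_{i+\ell})
 \lesssim\ell\,\gamma\log\frac{\#\calC}\gamma .
\]
\end{lemma}

\begin{proof}
Let $\mathsf H_i:=\int p_i\log p_i$. By Jensen's inequality,
$\gamma\log(\gamma/\#\calC)\le\mathsf H_0\le\mathsf H_1\le\dots\le0$. Also
$\mathsf H_{i+\ell}-\mathsf H_i=\int p_i\,\Phi(p_{i+\ell}/p_i)$, where
$\Phi(t)=t\log t-t+1\ge0$. Since $\Phi(t)\gtrsim1+t$ outside $[1/2,2]$, it
remains to sum over $i$.
\end{proof}

\section{Tangencies in an admissible family}

This section contains the proof of Proposition \ref{key}. Assume that $\Gamma$
has mass greater than $L^{-A}$. Set
\[
 \Delta:=\log^2L,\qquad K:=e^\Delta,\qquad \ell:=\lceil2\log_2K\rceil .
\]
Every fixed positive power of $K$ exceeds every fixed power of $L$ when $L$ is
large.

If $v_0>e^{-N}\rho$, then $\Theta(v_0,w_0;\rho)\ge e^{-2N}$, because
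$w_0\ge v_0$. In that case \eqref{hyp} gives $M_x>1$, which is impossible. So
$v_0\le e^{-N}\rho$. Lemma \ref{taylor} therefore applies to $h=g-f$ at $x$,
for $\Gamma$-a.e.\ triple, and
\[
 \Theta(v_0,w_0;\rho)=\frac{v_0w_0}{\rho\,(\rho\vee w_0)} .
\]
We reach a contradiction in four steps.

\medskip\noindent
\emph{Step 1. Concentration occurs at many radii of the same order.}
Fix a triple satisfying \eqref{hyp}. The function $U$ is continuous and
strictly increasing, and $U(r)/r$ is non-decreasing and bounded. Define $t_0$
and $t_1$ by $e^{-t_0}=U(r_0)$ and $e^{-t_1}=v_0$. Then
$0\le t_1-t_0\le L+O(1)$. For $t\in[t_0,t_1]$ define $r(t)$ by
$U(r(t))=e^{-t}$, and let
\[
 w(t):=w_0\vee\frac{e^{-t}}{r(t)},\qquad
 \phi(t):=\log\frac{M_x(g;e^{-t},w(t))}{e^{-t}\,w(t)} .
\]
Here $w(t)$ is non-increasing and $e^tw(t)$ is non-decreasing. Hence
\begin{equation}\label{mono}
 \phi(t)-2t\ \text{ is non-increasing.}
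\end{equation}

Lemma \ref{taylor}(2) gives $\phi(t_0)\le2N-\log(\rho(\rho\vee w_0))$. At the
other end, $w(t_1)\lesssim w_0$. Indeed, let $r=r(t_1)\in I_j$. If $j=1$, then
$U(r)/r=a_1\le w_0$. If $j\ge2$, then $U(r)\lesssim r^2$, so
$U(r)/r\lesssim\sqrt{v_0}\le w_0$. By \eqref{hyp} we conclude that
\[
 \phi(t_1)-\phi(t_0)\ge3\ez L-O(N).
\]
Together with \eqref{mono}, this yields $t_1-t_0>\Delta$ and
\[
 \int_{t_0}^{t_1-\Delta}\big(\phi(t+\Delta)-\phi(t)\big)\,dt
 \ge\Delta\big(\phi(t_1)-\phi(t_0)-4\Delta\big)\ge\Delta\big(3\ez L-o(L)\big).
\]
The integrand is at most $2\Delta$. So it is at least $\ez\Delta$ on a set of
measure at least $\ez L/2$. For $t$ in this set, we call the radius $r(t)$
\emph{concentrated}.

On $I_j$ we have $|dt|=j\,dr/r$. Hence there is $j\le2N$ such that the
concentrated radii in $[r_-,r_+]:=\overline{I_j}\cap[r(t_1),r_0]$ have
$dr/r$-measure at least $\ez L/(8N^2)$. Let $[2^{-i_1-3},2^{-i_0}]$ be the
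largest interval of this form, with integers $i_0,i_1$, contained in
$[K^2r_-,K^{-2}r_+]$. Shrinking the interval costs $O(\Delta)$ in measure, so
\begin{equation}\label{many}
 \sum_{i=i_0}^{i_1}\int_{2^{-i-2}}^{2^{-i-1}}
 \one\{r\text{ is concentrated}\}\,\frac{dr}r\gtrsim L^{1-2a}.
\end{equation}
Since $r_-\gtrsim\dz$, we have $0\le i_0\le i_1\lesssim L$. For the radii
$r=r(t)$ counted in \eqref{many}, $r(t+\Delta)=K^{-1/j}r$. Being concentrated
thus means that
\begin{equation}\label{conc}
 M_x\Big(g;\frac{\hat v}K,\hat w'\Big)
 \ge K^\ez\,\frac{\hat w'}{K\hat w}\,M_x(g;\hat v,\hat w),
\end{equation}
where $\hat v=a_jr^j$, $\hat w=w_0\vee(\hat v/r)$ and
$\hat w'=w_0\vee(K^{1/j-1}\hat v/r)$.

\medskip\noindent
\emph{Step 2. Reduction to a segment.}
Fix a $(CN)^{-1}$-net of the unit sphere with $\lesssim L^d$ points. By Lemma
\ref{taylor}(1), it contains a vector $\xi$ with $|H_j(\xi)|\ge a_j/2$. We have
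$\dz\le a_j\lesssim\sigma^{-2N}$. So there is a finite set $\calC\subset\R^m$,
independent of the triple, with $\log\#\calC\lesssim\Delta$, which contains a
vector $c$ satisfying $|c-H_j(\xi)|\le K^{-2}a_j$. In particular
$a_j/4\le|c|\le2a_j$.

Let $r$ be real with $2^{-i_1-3}\le|r|\le2^{-i_0}$. The index $j$ attains
$U$ at both $K^2|r|$ and $K^{-2}|r|$. Hence
\[
 a_l|r|^l\le K^{-2|l-j|}a_j|r|^j\quad(l\ge1),\qquad
 |h(x)|\le v_0\le K^{-2}a_j|r|^j .
\]
Summing the Taylor series of $h$ and $\nabla h$, and using $j\le2N\ll K$, we
obtain
\begin{equation}\label{model}
\begin{aligned}
 |h(x+r\xi)-cr^j|&\le K^{-1}|c||r|^j,\\
 |\partial_\xi h(x+r\xi)-jcr^{j-1}|&\le K^{-1}|c||r|^{j-1},\\
 |\nabla h(x+r\xi)|&\lesssim N|c||r|^{j-1}.
\end{aligned}
\end{equation}

All these choices can be made measurably. There are $\lesssim L^{d+3}$
possibilities for $(j,\xi,i_0,i_1)$. We restrict $\Gamma$ to the most popular
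one, and we regard $c$ as an additional coordinate. Next, take the image of
$\Gamma\times\calL^1|_{[0,1)}$ under $(x,s)\mapsto(x_0,s):=(x-s\xi,s)$, and
disintegrate it over $x_0$ with respect to $\calL^d$. For a suitable $x_0$ we
get a measure on quadruples $(s,f,g,c)\in[0,1)\times F\times F\times\calC$ of
mass
\begin{equation}\label{gamma}
 \gamma\gtrsim L^{-A-d-3},
\end{equation}
whose $(s,f)$- and $(s,g)$-marginals are at most $\calL^1\times\mu$. We call it
$\Gamma$ again and identify $s$ with $x_0+s\xi$. Then \eqref{many} and
\eqref{model} hold $\Gamma$-almost everywhere.

Let $p(s,f,c)$ and $q(s,g,c)$ be the densities of the $(s,f,c)$- and
$(s,g,c)$-marginals. Thus $\sum_cp\le1$ and $\sum_cq\le1$. Let $E_i$ be the
$i$-th term of the sum in Lemma \ref{entropy} for $p$, plus the same term for
$q$. By that lemma and \eqref{gamma},
\begin{equation}\label{errors}
 \sum_iE_i\lesssim\Delta^2\gamma .
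\end{equation}

Now fix $i\in[i_0,i_1]$. Let $\Gamma^*$ be the restriction of $\Gamma$ to the
set where $p_{i+\ell}\le2p_i$ and $q_{i+\ell}\le2q_i$. Let $q^*$ be the density
of its $(s,g,c)$-marginal. Then
\begin{equation}\label{clean}
 q^*\le q,\qquad q^*_{i+\ell}\le2q_i,\qquad\int(q-q^*)\le E_i .
\end{equation}

For $v\in2^{\mathbb Z}$, put
\begin{gather*}
 w:=w_0\vee2^iv,\qquad w':=w_0\vee(K^{1/j-1}2^iv),\qquad
 \beta:=\frac{w'}{Kw},\\
 R:=R(v/4,w/2),\qquad R':=R(4v/K,16w')\subset32R .
\end{gather*}
Writing $\mu_y:=J_y\mu$, define
\[
 Y_v:=\Big\{(y,g)\in[0,1)\times F:\
 \mu_y(J_yg+R')\ge\tfrac1{32}K^\ez\beta\,\mu_y(J_yg+R)\Big\}.
\]
Note that $Y_v$ does not involve $c$. Let $v(c,r)\in2^{\mathbb Z}$ be defined
by $v(c,r)/2<|c|r^j\le v(c,r)$. If $r\in[2^{-i-2},2^{-i-1}]$ is concentrated
for $(y,f,g,c)$, then \eqref{conc} shows that $(y,g)\in Y_{v(c,r)}$. So
\eqref{many} gives
\begin{equation}\label{lower}
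 \sum_{i=i_0}^{i_1}S_i\gtrsim L^{1-2a}\gamma,
\end{equation}
where
\[
 S_i:=\sum_c\int_F\int_0^1q(y,g,c)\int_{2^{-i-2}}^{2^{-i-1}}
 \one_{Y_{v(c,r)}}(y,g)\,\frac{dr}r\,dy\,d\mu(g).
\]
Only $O(L)$ values of $v$ occur here, since $\dz\lesssim|c|r^j\lesssim1$.

\medskip\noindent
\emph{Step 3. Tangencies near $y$ spread out $J_yg$.}
Fix $v$ and $y\in[0,1)$. Let $W_{y,v}$ be the set of pairs $(s,c)$ such that
$s$ and $y$ lie in the same dyadic interval of length $2^{-i}$, and
\[
 |y-s|\ge2^{-i-3},\qquad v/4\le|c||y-s|^j\le2v .
\]
Let $\lambda$ be the $g$-marginal of $2^i\,\Gamma^*|_{\{(s,c)\in W_{y,v}\}}$.
Then $\lambda\le\mu$. With $Y:=\{g:(y,g)\in Y_v\}$, we claim that
\begin{equation}\label{spread}
 \lambda(Y)=2^i\sum_c\int_Y\int_0^1\one_{W_{y,v}}(s,c)\,q^*(s,g,c)\,ds\,d\mu(g)
 \lesssim K^{-\ez/8}.
\end{equation}

Disintegrate $2^i\,\Gamma^*|_{\{(s,c)\in W_{y,v}\}}$ as
$\kappa_{f,c}(ds,dg)\,d\mu(f)$, and write $\bar p:=p_i(y,f,c)$. The measure
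$\kappa_{f,c}$ has total mass at most $\bar p$. By the definition of
$\Gamma^*$, it gives mass at most $2^{1-\ell}\bar p$ to each dyadic
$s$-interval of length $2^{-i-\ell}$. Let $\theta:=K^{-\ez/4}$, and let
$\lambda_2$ be the $g_1$-marginal of
\begin{equation}\label{twostep}
 \sum_c\one\{|s_1-s_2|>\theta2^{-i}\}\,
 \frac{\kappa_{f,c}(ds_1,dg_1)\,\kappa_{f,c}(ds_2,dg_2)}{\bar p}\,d\mu(f).
\end{equation}
Then $\lambda_2\le\lambda\le\mu$. The pairs with $|s_1-s_2|\le\theta2^{-i}$
would contribute mass $\lesssim\theta$. Since $\sum_c\bar p\le1$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
 \lambda(Y)^2\le\sum_c\int\frac{\kappa_{f,c}\{g\in Y\}^2}{\bar p}\,d\mu(f)
 \le\lambda_2(Y)+O(\theta).
\end{equation}

We next show that, for every $z\in\R^m\times\R^{md}$,
\begin{equation}\label{smallbox}
 \lambda_2\{g_1:J_yg_1\in z+R'\}\lesssim\theta^{-1}\beta\,\mu_y(z+CNR).
\end{equation}
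Suppose that $J_yg_1\in z+R'$, and put $r_1=y-s_1$, $r_2=y-s_2$. Apply
\eqref{model} to both terms of $g_1-g_2=(g_1-f)-(g_2-f)$. First, it shows that
$J_yg_2\in z+CNR$. Second, the point
\[
 \Phi(r_1,r_2):=\big(|c|(r_1^j-r_2^j),\ j|c|(r_1^{j-1}-r_2^{j-1})\big)
\]
lies in a rectangle of size $O(v/K)\times O(w')$ which depends only on
$z,g_2,c$.

Fix $g_2$ and $c$. Let $\Sigma$ be the union of the dyadic squares of side
$2^{-i-\ell}$ containing a point $(s_1,s_2)$ that satisfies this constraint,
the constraints defining $W_{y,v}$, and $|s_1-s_2|>\theta2^{-i}$. Since
$j^22^{-\ell}\ll K^{-1}$, all the constraints hold throughout $\Sigma$ with
worse constants. We check that
\begin{equation}\label{area}
 \calL^2(\Sigma)\lesssim\theta^{-1}\beta\,4^{-i}.
\end{equation}
The first component of $\Phi$ is monotone in $r_1$ on each half-line, with
derivative $\gtrsim2^iv$ in absolute value on the relevant range. So
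$\calL^2(\Sigma)\lesssim K^{-1}4^{-i}$. If $j=1$ or $w_0>2^iv$, then
$\beta=K^{-1}$ and \eqref{area} follows. Otherwise $j\ge2$ and $w=2^iv$, and on
$\Sigma$ we have
\[
 |\det D\Phi|=j^2(j-1)|c|^2|r_1r_2|^{j-2}|r_1-r_2|\gtrsim j^2\,\theta\,v^2\,8^i .
\]
By B\'ezout's theorem, each point has at most $j^2$ regular preimages under
$\Phi$. The area formula now gives
$\calL^2(\Sigma)\lesssim(vw'/K)(\theta v^28^i)^{-1}$, which is \eqref{area}.

In \eqref{twostep}, integrate first in $(s_1,g_1)$, using the bound
$2^{1-\ell}\bar p$ on each short dyadic interval. This cancels the denominator,
and what remains is an integral against $2^iq^*(s_2,g_2,c)\,ds_2\,d\mu(g_2)$.
By \eqref{clean}, the left side of \eqref{smallbox} is at most
\[
 4\sum_c\int_{\{J_yg_2\in z+CNR\}}4^i\calL^2(\Sigma)\,q_i(y,g_2,c)\,d\mu(g_2).
\]
Since $\sum_cq_i\le1$, \eqref{smallbox} follows from \eqref{area}.

Let $R^+:=(CN+32)R$, and let $Y'$ consist of those $g\in Y$ for which
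$\mu_y(J_yg+R^+)\le K^{\ez/2}\mu_y(J_yg+R)$. By Lemma \ref{doubling},
\[
 \lambda_2(Y\setminus Y')\le\mu(Y\setminus Y')\le N^{O(1)}K^{-\ez/2}\le\theta .
\]
By the definitions of $Y$ and $Y'$, Fubini's theorem and \eqref{smallbox},
\begin{align*}
 \lambda_2(Y')
 &\lesssim\frac1{K^{\ez/2}\beta}\int
   \frac{\mu_y(J_yg+R')}{\mu_y(J_yg+R^+)}\,d\lambda_2(g)\\
 &\le\frac1{K^{\ez/2}\beta}\int
   \frac{\lambda_2\{g:J_yg\in z+R'\}}{\mu_y(z+CNR)}\,d\mu_y(z)
 \lesssim\frac1{K^{\ez/2}\theta}=\theta .
\end{align*}
In view of \eqref{cs}, this proves \eqref{spread}.

\medskip\noindent
\emph{Step 4. From tangencies at $y$ to tangencies near $y$.}
We show that
\begin{equation}\label{upper}
 S_i\lesssim E_i+LK^{-\ez/16}.
\end{equation}
Consider pairs $(I,I')$ of dyadic intervals of length $2^{-i-\ell}$, inside a
common dyadic interval of length $2^{-i}$. Let $V(I,I',c)$ be the set of values
$v(c,|y-s|)$, where $y\in I$, $s\in I'$ and $2^{-i-2}\le|y-s|\le2^{-i-1}$. If
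this set is non-empty, then $|y-s|^j$ varies by a factor less than $2$ on
$I\times I'$. Hence $\#V(I,I',c)\le2$, and
\begin{equation}\label{inW}
 (s,c)\in W_{y,v}\qquad\text{for all }y\in I,\ s\in I',\ v\in V(I,I',c).
\end{equation}
If $r\le2^{-i-1}$, one of the points $y\pm r$ lies in the dyadic interval of
length $2^{-i}$ containing $y$. Therefore
\[
 S_i\lesssim2^i\sum_c\int_F\sum_{(I,I')}\ \sum_{v\in V(I,I',c)}
 |I'|\int_Iq(y,g,c)\,\one_{Y_v}(y,g)\,dy\,d\mu(g).
\]
We divide the terms $(c,g,I,I',v)$ into four cases. Note that $q_i$ takes the
same value on $I$ and on $I'$.

\smallskip
\emph{Case 1: $q_{i+\ell}>2q_i$ on $I$.} Summing over $I'$ first, these terms
contribute $\lesssim\int_{\{q_{i+\ell}>2q_i\}}q_{i+\ell}\le E_i$. In the other
cases we may assume that $\int_Iq\,dy\le2q_i|I|$.

\smallskip
\emph{Case 2: $q^*_{i+\ell}<q_i/4$ on $I'$.} Summing over $I$ first, these terms
contribute $\lesssim\int_{\{q^*_{i+\ell}<q_i/4\}}q_i$. On this set, either
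$q_{i+\ell}<q_i/2$ or $q_i\le4(q_{i+\ell}-q^*_{i+\ell})$. By \eqref{clean}, the
contribution is $\lesssim E_i$.

\smallskip
\emph{Case 3: $\int_I\one_{Y_v}(y,g)\,dy<K^{-\ez/16}|I|$.} This condition does
not involve $c$. Since $\sum_cq\le1$, each $v$ contributes
$\lesssim K^{-\ez/16}$.

\smallskip
\emph{Case 4: none of the above.} Then
\[
 |I'|\int_Iq\,dy\le2q_i|I||I'|
 \le8K^{\ez/16}\int_I\one_{Y_v}(y,g)\,dy\int_{I'}q^*(s,g,c)\,ds .
\]
By \eqref{inW} and \eqref{spread}, each $v$ contributes
$\lesssim K^{\ez/16}K^{-\ez/8}=K^{-\ez/16}$.

\smallskip
This proves \eqref{upper}. Summing over $i$, and using \eqref{errors} and
\eqref{lower}, we get
\[
 L^{1-2a}\gamma\lesssim\gamma\log^4L+L^2K^{-\ez/16}.
\]
Since $a<1/2$, this contradicts \eqref{gamma} for large $L$. Proposition
\ref{key} is proved. \qed

\section{Projections of an admissible family}

We now pass from one node to $k$ nodes. A \emph{scale} is a pair $(\bv,\bw)$ of
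$k$-tuples of powers of $2$ with $v_i\le w_i^2\le1$. To it we associate
$\dz:=\min_iv_i$ and $L:=\log(1/\dz)$. There are $O(L^{2k})$ scales with a
given small $\dz$.

For each $i$, partition $\R^m$ into the largest dyadic cubes of diameter at
most $v_i$, and $\R^{md}$ into the largest dyadic cubes of diameter at most
$w_i$. If $w_i=1$, we leave $\R^{md}$ undivided. Call the products
\emph{$i$-cells}. If $J_xf$ and $J_xg$ lie in the same $i$-cell, then
$J_x(g-f)\in R(v_i,w_i)$; for $w_i=1$ this uses \eqref{normal}. Let
$Q_\bx(g)$ be the set of $f\in F$ such that $J_{x_i}f$ and $J_{x_i}g$ lie in
the same $i$-cell for all $i$.

Fix a Borel probability measure $\mu$ on $F$. Let $\mathbb P$ be the law of
$(\bx,f,g)$, where $(\bx,g)$ has law $\calL^{dk}\times\mu$, and $f$ is drawn
from $\mu$ conditioned on $Q_\bx(g)$. By symmetry, $(\bx,f)$ also has law
$\calL^{dk}\times\mu$. Let $\rho(f,g)$ be the largest power of $2$ not
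exceeding $\dz\vee\|f-g\|$, and put
\[
 \Psi(g,\rho):=\dz^{-\ez}\,\mu\big(B(g,\dz^{-\ez}\rho)\big)
 \prod_{i=1}^k\Theta(v_i,w_i;\rho).
\]

\begin{lemma}\label{knodes}
Let $\ez\in(0,1)$. The event
$\mathcal B:=\{\mu(Q_\bx(g))>\Psi(g,\rho(f,g))\}$ satisfies
$\mathbb P(\mathcal B)\lesssim L^{-2k-2}$ for all scales with $\dz$ small enough.
\end{lemma}

\begin{proof}
There are $O(L)$ values of $\rho$. So it suffices to show that
$\mathcal B_\rho:=\mathcal B\cap\{\rho(f,g)=\rho\}$ has probability
$\lesssim L^{-2k-3}$.

If $\rho=\dz$, all the factors $\Theta$ equal $1$. On $\mathcal B_\dz$ we have
$f\in B(g,2\dz)$ and $\mu(B(g,2\dz))\le\dz^\ez\mu(Q_\bx(g))$. Hence
$\mathbb P(\mathcal B_\dz)\le\dz^\ez$.

Let $\rho>\dz$, so that $\rho\le\|f-g\|<2\rho$ on $\mathcal B_\rho$. By Lemma
\ref{partition}, there is a partition of $F$ into sets of diameter at most
$\dz^{-\ez}\rho$ which keeps $f$ and $g$ together on at least half of
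$\mathcal B_\rho$. Let $G_0$ be the set of this partition containing $g$. For
$1\le i\le k$, let $G_i$ consist of those $f'\in G_{i-1}$ for which
$J_{x_i}f'$ and $J_{x_i}g$ lie in the same $i$-cell. Thus
$G_k=G_0\cap Q_\bx(g)$, and $f\in G_k$ on the chosen half.

The event that $f\in G_k$ and $\mu(G_k)<\dz^{\ez/2}\mu(Q_\bx(g))$ has
probability at most $\dz^{\ez/2}$. On the rest of the chosen half,
\[
 \prod_{i=1}^k\frac{\mu(G_i)}{\mu(G_{i-1})}=\frac{\mu(G_k)}{\mu(G_0)}
 \ge\dz^{-\ez/2}\prod_{i=1}^k\Theta(v_i,w_i;\rho).
\]
So for some $i$,
\begin{equation}\label{onei}
 \|f-g\|\ge\rho,\qquad f\in G_i,\qquad
 \frac{\mu(G_i)}{\mu(G_{i-1})}\ge\dz^{-\ez/(2k)}\,\Theta(v_i,w_i;\rho).
\end{equation}

Fix $i$. Condition on the nodes $x_l$, $l\ne i$, and on the set $G=G_{i-1}$,
which does not depend on $x_i$. Let $\mu_G:=\mu|_G/\mu(G)$, and let $\Gamma$ be
the conditional law of $(x_i,f,g)$, restricted to the event \eqref{onei}. On
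this event $f,g\in G$. So both marginals of $\Gamma$ are at most
$\calL^d\times\mu_G$. Proposition \ref{key}, applied to $\mu_G$ with $\ez/(6k)$
in place of $\ez$ and $A=2k+3$, shows that \eqref{onei} has probability at most
$L^{-2k-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Write
\[
 M_\bx(g;\bv,\bw):=\mu\{f:J_{x_i}(g-f)\in R(v_i,w_i)\text{ for all }i\}.
\]
A translate of $R(v_i,w_i)$ meets $O(1)$ neighbouring $i$-cells. Hence
$\int M_\bx(g;\bv,\bw)\,\mu(Q_\bx(g))^{-1}d\mu(g)\lesssim1$. By this and the
Borel--Cantelli lemma, and by summing Lemma \ref{knodes} over the scales,
almost every $(\bx,g)$ has the following property. For every rational
$\ez\in(0,1)$,
\begin{equation}\label{summable}
 \sum_{(\bv,\bw)}\mathbb P(\mathcal B\mid\bx,g)<\infty,
\end{equation}
and, for all but finitely many scales,
\begin{equation}\label{final}
 \dz^\ez M_\bx(g;\bv,\bw)\le\mu(Q_\bx(g))\le\sup_{\dz\le\rho\le1}\Psi(g,\rho).
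\end{equation}
Indeed, the second inequality holds whenever $\mathbb P(\mathcal B\mid\bx,g)<1$.
We use \eqref{final} together with the bound $\mu(B(g,r))\lesssim_{g,s}r^s$,
valid for $0\le s<\ld(\mu,g)$.

\medskip
\emph{Proof of (1).} Take $v_i=\dz$ and $w_i=1$ for all $i$. Then
$M_\bx(g;\bv,\bw)\ge\pi_\bx\mu(B(\pi_\bx g,\dz))$. If
$0\le s<\min\{k,\ld(\mu,g)\}$ and $\rho\ge\dz$, then
\[
 \Psi(g,\rho)\lesssim_{g,s}\dz^{-(k+1)\ez}\rho^s(\dz/\rho)^k\le\dz^{s-(k+1)\ez}.
\]
Now \eqref{final} gives the lower bound in (1). The upper bound follows from
\eqref{holder}.

\medskip
\emph{Proof of (2).} Take $v_i=w_i^2$, and put $w_*:=\min_iw_i=\sqrt\dz$. If
$k<s<\min\{k+1,\ld(\mu,g)\}$, then
\[
 \Psi(g,\rho)\lesssim_{g,s}\dz^{-(k+2)\ez}\rho^{s-k}\min\{1,w_*/\rho\}\prod_iw_i^2
 \le w_*^{\,s-k-2(k+2)\ez}\prod_iw_i^2 .
\]
Consequently, almost every $(\bx,g)$ belongs for some integer $n\ge1$ to the
set $X_n$ on which
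\begin{equation}\label{Xn}
 M_\bx(g;\bv,\bw)\le n\,w_*^{1/n}\prod_iw_i^2
 \qquad\text{for all scales with }v_i=w_i^2 .
\end{equation}

We finish with a second moment estimate in which intersections of graphs are
separated into transversal and tangent ones, as in \cite{KOV,PYZ} and, for
functions of several variables, \cite{Liu}. Let $\eta=4^{-l}$ with $l\ge1$.
Suppose that $h=g-f$ satisfies $|h(x_i)|\le\eta$ for all $i$. We say that
$(\bx,f,g)$ has \emph{type} $\bw$ if, for each $i$, $w_i$ is the smallest power
of $2$ that is at least $\sqrt\eta\vee|\nabla h(x_i)|$.

Fix $\bw$ and $g$. Partition $(\T^d)^k$ into products
$D=D_1\times\dots\times D_k$ of cubes, where the diameter of $D_i$ is
comparable to $w_i$ and at most $w_i/8$. Assume that $D$ contains a point
$\bx^*$ with $(\bx^*,g)\in X_n$. Consider those $f$ for which $(\bx,f,g)$ has
type $\bw$ for some $\bx\in D$.

By \eqref{normal}, each such $f$ satisfies
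$J_{x_i^*}h\in R(\tilde w_i^2,\tilde w_i)$, where
$\tilde w_i=\min\{1,2w_i\}$. By \eqref{Xn}, these $f$ have total measure
$\lesssim n\,w_*^{1/n}\prod_iw_i^2$. Moreover, for each of them,
\[
 \calL^d\{x\in D_i:|h(x)|\le\eta\}\lesssim\frac\eta{w_i^2}\,\calL^d(D_i).
\]
This is trivial if $w_i=\sqrt\eta$. Otherwise $|\nabla h|>w_i/2$ somewhere in
$D_i$, so a fixed directional derivative of $h$ exceeds $w_i/4$ on all of
$D_i$, and the bound follows from Fubini's theorem.

Multiplying these estimates, and summing over $D$ and $\bw$, we obtain
\[
 \int_{X_n}\frac{\pi_\bx\mu(B(\pi_\bx g,\eta))}{\eta^k}\,d\bx\,d\mu(g)
 \lesssim n\sum_{\bw}w_*^{1/n}<\infty,
\]
uniformly in $\eta$. By Fatou's lemma, for almost every $\bx$, the lower
$k$-density of $\pi_\bx\mu$ is finite $\pi_\bx\mu$-almost everywhere. Hence
$\pi_\bx\mu\ll\calL^k$ by \cite[Theorem 2.12]{Mat95}.

\medskip
\emph{Proof of (3).} Take again $v_i=\dz$ and $w_i=1$. As $\dz$ decreases, the
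partitions of $F$ into the sets $Q_\bx(\cdot)$ refine one another, and they
generate the $\sigma$-algebra of $\pi_\bx$. Let $\ld(\mu,g)<k$ and let $\ez$ be
small enough. By \eqref{holder} and the first inequality in \eqref{final},
$\mu(Q_\bx(g))\ge\dz^{k-2\ez}$ along a sequence $\dz\to0$.

Fix $r>0$. If $\|f-g\|>r$, then $\Psi(g,\rho(f,g))\lesssim_r\dz^{k-\ez}$. So,
far enough along the sequence, every such $f$ gives an element of $\mathcal B$.
By \eqref{summable},
\[
 \frac{\mu(Q_\bx(g)\setminus B(g,r))}{\mu(Q_\bx(g))}\to0
 \qquad\text{along this sequence.}
\]
Let $O\subset F$ be open. The martingale convergence theorem now shows that
$\mathbb E_\mu(\one_O\mid\pi_\bx)=1$ almost everywhere on $O$. Comparing
integrals, we get $\mathbb E_\mu(\one_O\mid\pi_\bx)=\one_O$ almost everywhere.
Thus $O$ differs by a null set from the $\pi_\bx$-preimage of a Borel set.
Remove these null sets for all $O$ in a countable base of $F$. On what remains,
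$\pi_\bx$ is injective.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainmeasure}}

We first prove Theorem \ref{pde}. Write $\Lambda:=(-\Delta)^{1/2}$. We use the
Gevrey regularity theorem of Foias and Temam \cite{FT89}, see also
\cite[Chapter II]{FMRT}. Since $\calA$ is invariant and bounded in $H^1$, it
gives the following statement.

\begin{thm}\label{gevrey}
There are $\tau_0,\sigma_0,C>0$ such that every complete trajectory
$u:\R\to\calA$ of \eqref{nse} extends holomorphically to the strip
$|\operatorname{Im}t|<\tau_0$, where it solves the complexified equation and
satisfies $\|e^{\sigma_0\Lambda}u(t)\|\le C$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{pde}]
Let $u_1,u_2$ be complete trajectories in $\calA$, and let $h=u_1-u_2$ with
$h(0)\ne0$. Put $L:=\log(e+1/\|h(0)\|)$ and $\sigma:=\min\{1,\sigma_0/4\}$. In
the strip,
\[
 h'+\nu\Lambda^2h+B(t)h=0,
\]
where $B(t)h$ is the Leray projection of
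$(u_1\cdot\nabla)h+(h\cdot\nabla)u_2$. Theorem \ref{gevrey}, Young's inequality
for Fourier coefficients and Poincar\'e's inequality give
\begin{equation}\label{Bbound}
 \|e^{\lambda\Lambda}B(t)h\|\lesssim\|\Lambda e^{\lambda\Lambda}h\|,
 \qquad0\le\lambda\le2\sigma .
\end{equation}

\medskip\noindent
\emph{Step 1. Three energy estimates.}
Along a ray $t+se^{i\vartheta}$ with $\cos\vartheta>0$,
\[
 \frac12\frac d{ds}\|h\|^2\le-\nu\cos\vartheta\,\|\Lambda h\|^2
 +C\|\Lambda h\|\|h\|\lesssim\frac{\|h\|^2}{\cos\vartheta}.
\]
So there is $C_2$ such that, for real $t$,
\begin{equation}\label{ray}
 \|h(t+z)\|\le e^{C_2|z|^2/\operatorname{Re}z}\|h(t)\|,\qquad
 \operatorname{Re}z>0,\ |\operatorname{Im}z|<\tau_0 .
\end{equation}
In particular $h(t)\ne0$ for $t\le0$.

For $0<\tau\le1$ and $0\le s\le\tau$, the function
$H(s):=e^{2\sigma s\Lambda/\tau}h(s-\tau)$ satisfies
\[
 \frac12\frac d{ds}\|H\|^2\le-\nu\|\Lambda H\|^2+\frac C\tau\|\Lambda H\|\|H\|
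 \lesssim\frac{\|H\|^2}{\tau^2}.
\]
Hence
\begin{equation}\label{smoothing}
 \|e^{2\sigma\Lambda}h(0)\|\le e^{C/\tau}\|h(-\tau)\| .
\end{equation}

For real $t\le0$, let $Q:=\|\Lambda h\|^2/\|h\|^2$ be the Dirichlet quotient.
As in Bardos--Tartar \cite{BT},
\[
 \tfrac12Q'\|h\|^2=-\nu\|(\Lambda^2-Q)h\|^2-\langle Bh,(\Lambda^2-Q)h\rangle
 \le\frac{\|Bh\|^2}{4\nu},
\]
and therefore
\begin{equation}\label{quotient}
 Q'\le CQ .
\end{equation}

\medskip\noindent
\emph{Step 2. The Dirichlet quotient is $O(L^{2/3})$.}
Let $V(t):=C_2t-\log\|h(t)\|$ for $t\le0$. By \eqref{ray}, $V$ is
non-decreasing. Since $h$ is bounded,
\begin{equation}\label{variation}
 V(0)-V(-T)\lesssim L+T,\qquad T\ge0 .
\end{equation}
Put $b:=\min\{1,\tau_0\}/2$ and $\alpha:=L^{-1/3}$. The function $\log\|h\|$ is
subharmonic in the strip. For $t\le-1$, apply the sub-mean value inequality on
the circle $t+be^{i\vartheta}$, and then \eqref{ray} with
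$z=\alpha+ib\sin\vartheta$. This gives
\begin{equation}\label{submean}
 \frac1{2\pi}\int_0^{2\pi}V(t-\alpha+b\cos\vartheta)\,d\vartheta
 \le V(t)+\frac C\alpha .
\end{equation}

For $t\le-1$ define
\[
 G(t):=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\int_0^{b\cos\vartheta}
 \big(V(t+s)-V(t-s)\big)\,ds\,d\vartheta .
\]
Since $V$ is non-decreasing,
\begin{equation}\label{Gbounds}
 V(t+b/2)-V(t-b/2)\lesssim G(t)\lesssim V(t+b)-V(t-b).
\end{equation}
Also $G'(t)=\frac1{2\pi}\int_0^{2\pi}V(t+b\cos\vartheta)\,d\vartheta-V(t)$. So
\eqref{submean} reads
\[
 G'(t-\alpha)\le V(t)-V(t-\alpha)+C/\alpha .
\]

Let $T:=\lceil L^{1/3}\rceil$. By \eqref{variation} and \eqref{Gbounds}, some
integer $t_1\in[-T,-1]$ satisfies $G(t_1-\alpha)\lesssim L/T$. Integrating the
last display over $[t_1,-1]$, we get
\[
 G(-1-\alpha)\lesssim\frac LT+\alpha L+\frac T\alpha\lesssim L^{2/3}.
\]
By \eqref{Gbounds}, there is $t_*\in[-3,-1/2]$ with $V'(t_*)\lesssim L^{2/3}$.
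The energy identity and \eqref{Bbound} show that
$V'=C_2+\nu Q+O(\sqrt Q)$. Hence $Q(t_*)\lesssim L^{2/3}$, and
\eqref{quotient} gives
\begin{equation}\label{twothirds}
 Q(t)\lesssim L^{2/3},\qquad-1/2\le t\le0 .
\end{equation}

\medskip\noindent
\emph{Step 3. Admissibility.}
By \eqref{twothirds}, $V'\lesssim L^{2/3}$ on $[-1/2,0]$. So
$\|h(-\alpha/2)\|\le e^{CL^{1/3}}\|h(0)\|$. Now \eqref{smoothing} with
$\tau=\alpha/2$ yields
\begin{equation}\label{third}
 \|h(0)\|_\sigma+\|\curl h(0)\|_\sigma\lesssim\|e^{2\sigma\Lambda}h(0)\|
 \le e^{CL^{1/3}}\|h(0)\| .
\end{equation}
Thus $\calA$ is $\frac13$-admissible. The field $h(0)$ is divergence free with
mean zero. Together with \eqref{third}, this gives, for every $\eta>0$,
\begin{equation}\label{curl}
 \|h(0)\|\le\|\curl h(0)\|\lesssim_\eta\|h(0)\|^{1-\eta}.
\end{equation}
So $\curl\calA$ is compact in $L^2$, and
$L\lesssim\log(e+1/\|\curl h(0)\|)$. By \eqref{third}, $\curl\calA$ is
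$\frac13$-admissible as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmeasure}]
By \eqref{curl}, the map $\curl$ is injective on $\calA$ and preserves
Hausdorff and local dimensions. Apply Theorem \ref{general} to $\curl\calA$
with $d=2$, $m=1$ and $a=1/3$. For the equality in (1), note that the lower
local dimension of a measure on $\R^k$ is almost everywhere at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from \eqref{third}. Let $0<s<\Hd Z$. By Frostman's
lemma in compact metric spaces \cite{How}, there is a probability measure $\mu$
supported on a compact subset of $Z$ with $\mu(B(u,r))\le Cr^s$ for all $u$ and
$r$. Theorem \ref{mainmeasure}(1) and the mass distribution principle give
$\Hd\Omega_\bx(Z)\ge\min\{k,s\}$ for almost every $\bx$. Let $s$ increase to
$\Hd Z$ along a sequence. If $\Hd Z>k$, choose $s>k$ and use Theorem
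\ref{mainmeasure}(2).
\end{proof}

The same arguments, applied to $F=\calA$ with $m=2$, prove the assertions about
velocity in Remark \ref{velocity}.

\end{document}
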